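\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,longtable,array}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ti}{\times}
\newcommand{\rt}{\rtimes}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\cl}[1]{\mathbf{#1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\Diag}{\operatorname{diag}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
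\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title[Gorenstein quotients of smooth quintic threefolds]{The Hodge numbers of Gorenstein quotients\\ of smooth quintic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs $(h^{1,1},h^{2,1})$ of Hodge numbers of crepant resolutions of Gorenstein quotients of smooth quintic threefolds. There are exactly $46$: the $43$ pairs found by X.~Yu, which had been announced to be all of them, and $(3,11)$, $(5,5)$, $(7,11)$. For the proof we show, without using a computer, that the groups in question form exactly $96$ conjugacy classes in $\PGL(5,\C)$. We also find the fundamental group and the Brauer group of each resolution.
\end{abstract}

\maketitle

\section{Introduction}

It is not known which pairs of integers are the Hodge numbers $(h^{1,1},h^{2,1})$ of a Calabi-Yau threefold. One of the oldest ways to produce examples is to divide a smooth quintic threefold $X\subset \P^4$ by a \emph{Gorenstein} group $G$, that is, a group of automorphisms fixing a nonzero holomorphic $3$-form. The quotient has a crepant resolution $\widehat{X/G}$ (\cite{BKR01}), and this is a Calabi-Yau threefold. The mirror quintic arises in this way, and further cases were treated in \cite{GP90}, \cite{ALR90}, \cite{St12}, \cite{BG14}.

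The most extensive study is due to Yu \cite{Yu15}. Building on the work of Oguiso and Yu \cite{OY15} on automorphism groups of quintics, he lists $91$ pairs $(X,G)$ and proves that they realize $43$ pairs of Hodge numbers (\cite[Theorem 3.20]{Yu15}). In \cite[Remark 3.21]{Yu15} it is stated without proof that no other pair occurs. His table has since been used to test the Calabi-Yau/Landau-Ginzburg correspondence and mirror symmetry for non-abelian groups (\cite{Mk17}, \cite{EG18}).

The purpose of this paper is to find the exact list, and the answer is Theorem \ref{thm:main}. It turns out that the list of \cite{Yu15} is incomplete. \emph{Exactly $46$ pairs occur, the three additional ones being $(3,11)$, $(5,5)$ and $(7,11)$.} The Gorenstein groups of smooth quintics form exactly $96$ conjugacy classes in $\PGL(5,\C)$, and for each of them we compute the Hodge numbers, the fundamental group and the Brauer group of $\widehat{X/G}$. This determines all the integral cohomology groups. For instance, the five-dimensional irreducible representation of $A_5$ gives a simply connected Calabi-Yau threefold with $h^{1,1}=h^{2,1}=5$ and torsion-free cohomology. We do not claim that the three pairs are new among Calabi-Yau threefolds in general.

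Five of the $96$ classes are absent from \cite{Yu15}, although the groups have appeared elsewhere. Three of them normalize the Heisenberg group and are contained in the symmetry groups found by Candelas and Mishra \cite{CM18}, who checked the smoothness of their quintics numerically. The other two come from the representation of $A_5$ just mentioned, whose invariant quintics were studied by Luhn and Ramond \cite{LR08}. We give short proofs of smoothness in all five cases. Our classification concerns embedded groups rather than abstract ones, and it does not use the computer-assisted classification in \cite{OY15} (see Remark \ref{rm:compare}).

\medskip
\noindent
{\bf Notations and conventions.} We work over $\C$, and put $\xi_n=e^{2\pi i/n}$ and $\mu_n=\gp{\xi_n}$. We abbreviate
$$[k_1,\dots,k_5]_n:=\Diag(\xi_n^{k_1},\dots,\xi_n^{k_5}).$$
A permutation of five letters is identified with its permutation matrix. A matrix and its class in $\PGL(5,\C)$ are denoted by the same letter. The symbols $C_n$, $D_{2n}$, $Q_8$, $QD_{16}$ stand for the cyclic, dihedral, quaternion and quasidihedral groups of the indicated orders, and $S_n$, $A_n$ for the symmetric and alternating groups. We write $C_G(\cdot)$, $N_G(\cdot)$, $Z(G)$ for centralizer, normalizer and center, and $O_2(G)$ for the largest normal $2$-subgroup. For standard facts on finite groups we refer to \cite{As00}.

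\section{McKay correspondence and reduction to abelian subgroups}

In this section $X$ is any Calabi-Yau threefold and $G<\Aut(X)$ is a finite Gorenstein group. For a subgroup $H<G$ we denote by $X^H$ its fixed locus, and we put
$$h(H):=\big(h^{1,1}(\widehat{X/H}),\,h^{2,1}(\widehat{X/H})\big)\in\Z^2 .$$
Let $g\in G$ and let $Z$ be a component of $X^g$. If $g$ has eigenvalues $e^{2\pi i\alpha_k}$, $0\le\alpha_k<1$, on the tangent space of $X$ at a point of $Z$, we set $\age(g,Z)=\alpha_1+\alpha_2+\alpha_3$. The group $C_G(g)$ acts on
$$H_g^{k,l}:=\bigoplus_{Z}H^{k-\age(g,Z),\,l-\age(g,Z)}(Z).$$

\begin{theorem}[{\cite[Theorem 6.14 and Corollary 6.15]{BD96}}]\label{thm:mckay}
With $\{g\}$ running over the conjugacy classes of $G$,
$$h^{k,l}(\widehat{X/G})=\sum_{\{g\}}\dim\,(H_g^{k,l})^{C_G(g)},\qquad
e(\widehat{X/G})=\frac1{|G|}\sum_{gg'=g'g}e(X^g\cap X^{g'}).$$
\end{theorem}

\begin{lemma}\label{lem:abelian}
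Suppose $G$ is abelian. For a subgroup $B$ let $n(B)$ be the number of ordered pairs generating $B$, and put $w(B)=n(B)\,e(X^B)$. For $B\ne1$ let $c_B$ and $o_B$ be the numbers of $G$-orbits of curves and of isolated points in $X^B$. Then
$$e(\widehat{X/G})=\frac1{|G|}\sum_{B<G}w(B),\qquad
h^{1,1}(\widehat{X/G})=\dim H^{1,1}(X)^G+\sum_{1\neq B\text{ cyclic}}\varphi(|B|)\Big(c_B+\frac{o_B}2\Big),$$
where $\varphi$ is Euler's function and the sums include $B=G$ when applicable.
\end{lemma}

\begin{proof}
Collect the terms of Theorem \ref{thm:mckay} according to the subgroup generated. The age along a fixed curve is $1$. At an isolated fixed point, one of $g$, $g^{-1}$ has age $1$ and the other has age $2$.
\end{proof}

The next lemma will reduce every non-abelian case to smaller groups.

\begin{lemma}\label{lem:reduce}
{\rm(1)} Let $N$ be a normal subgroup such that $G/N$ is a Frobenius group with kernel $K/N$ and complement $B/N$. Then
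\begin{equation}\label{eq:KNB}
h(G)=h(B)+\frac{h(K)-h(N)}{[G:K]} .
\end{equation}

{\rm(2)} Let $G$ be non-abelian with an abelian normal subgroup $K$ of prime index, and let $N=Z(G)$. Then \eqref{eq:KNB} holds with $h(B)$ replaced by its mean value over the subgroups $B=\gp{N,g}$, $g\notin K$.

{\rm(3)} Let $N$ be a normal subgroup with $G/N\cong A_5$, and let $P_\ell/N$ be a Sylow $\ell$-subgroup of $G/N$. Then
$$h(G)=\frac{h(P_2)-h(N)}3+\frac{h(P_3)+h(P_5)}2 .$$
\end{lemma}

\begin{proof}
By Theorem \ref{thm:mckay},
$$|G|\,h^{k,l}(\widehat{X/G})=\sum_{gg'=g'g}\Tr(g'\,|\,H^{k,l}_g),$$
and each summand depends only on $X$, $g$ and $g'$. Suppose that subgroups $H_1,\dots,H_m$ meet pairwise in $N$ and that every commuting pair lies in one of them. It follows that
$$|G|\,h(G)-|N|\,h(N)=\sum_{k=1}^m\big(|H_k|\,h(H_k)-|N|\,h(N)\big).$$
For (1), apply this to $K$ and the $[K:N]$ conjugates of $B$. For (2), apply it to $K$ and the centralizers $\gp{N,g}$ of the elements $g\notin K$. There are $[K:N]$ of these, each of order $|N|\,[G:K]$. For (3), apply it to the preimages of the $5+10+6$ Sylow subgroups of $A_5$.
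\end{proof}

\begin{theorem}[{\cite{Ar68}, \cite[Theorem 7.8]{Ko93}; see \cite[Theorem 2.2]{Yu15}}]\label{thm:pi1}
If $X$ is simply connected, then $\pi_1(\widehat{X/G})$ is the quotient of $G$ by the subgroup generated by all $g$ with $X^g\ne\emptyset$.
\end{theorem}

\section{Classification of Gorenstein actions on quintics}

Let $V=\C^5$ and let $X\subset\P(V)$ be defined by a smooth quintic form $F$. The group $\Aut(X)$ is finite and consists of projective transformations (\cite{MM63}). A matrix $g$ defines a Gorenstein automorphism exactly when $F\circ g=\det(g)F$ (\cite[Lemma 2.1]{Mu88}). So the groups to be classified are the following.

\begin{definition}
A finite group $G<\PGL(V)$ is \emph{admissible} if its preimage $\Gamma<\SL(V)$ fixes a smooth quintic form.
\end{definition}

Thus $G=\Gamma/\mu_5$. Subgroups of admissible groups are admissible, and a subgroup of $G$ of order prime to $5$ lifts to $\Gamma$.

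\begin{notation}\label{not}
We fix the matrices
\begin{gather*}
z=[1,1,0,0,0]_2,\quad j=[1,3,0,0,0]_4,\quad a=[1,2,0,0,0]_3,\quad a'=[0,0,1,2,0]_3,\\
p=[1,4,0,0,0]_5,\quad p'=[0,0,1,4,0]_5,\quad q=[1,1,4,4,0]_5,\quad r=[1,4,2,3,0]_5,\\
u_{13}=[0,0,1,9,3]_{13},\quad u_{17}=[1,13,16,4,0]_{17},\quad u_{41}=[1,37,16,18,10]_{41},\\
t=(12)(34),\quad s=(13)(24),\quad b=(345),\quad \sigma=(13425),
\end{gather*}
and the subgroups $M=\gp{p,p',q}\cong C_5^3$ and $E=\gp{p',q}\cong C_5^2$ of $\PGL(V)$. Table \ref{tab:ab} in the appendix defines $34$ abelian groups $\cl1,\cl2,\cl{3a},\cl{3b},\dots$, named after their orders. Table \ref{tab:nonab} defines $62$ non-abelian groups $G_1,\dots,G_{62}$.
\end{notation}

We begin with four examples, which together show that all groups in the tables are admissible.

\begin{example}\label{ex:loop}
For a self-map $\nu$ of $\{1,\dots,5\}$ put $F_\nu=\sum_k x_k^4x_{\nu(k)}$. Suppose $\nu$ is a permutation, so that $F_\nu$ is a sum of Fermat and loop polynomials (cf.\ \cite{KS92}). Then $F_\nu$ is smooth, because modulo $2$ its partial derivatives are the $x_k^4$.

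A cycle of $\nu$ of length $1,2,3,4,5$ has a cyclic group of diagonal symmetries of order $5$, $15$, $65$, $255$, $1025$, and the determinant maps this group onto $\mu_5$. Hence the monomial matrices of determinant $1$ fixing $F_\nu$ give an admissible group $L_\nu=\Delta_\nu\rt Z_\nu$, where $\Delta_\nu$ is diagonal and $Z_\nu$ is the centralizer of $\nu$ in $A_5$:
{\small
$$\begin{array}{c|c|c|c|c|c|c|c}
\nu&1&(12)&(12)(34)&(345)&(12)(345)&(1234)&(12345)\\ \hline
\Delta_\nu&M&\gp{a}\ti E&\gp{a,a',q}&\gp{u_{13},p}&\gp{u_{13},a}&\gp{u_{17},aa'}&\gp{u_{41}}\\
Z_\nu&A_5&\gp{b,t}&\gp{s,t}&\gp b&\gp b&\gp s&\gp{(12345)}
\end{array}$$}
\end{example}

\begin{example}\label{ex:GL23}
Let $Q_8<2T<2O<\SL(2,\C)$ be the quaternion, binary tetrahedral and binary octahedral groups. Recall that $2O$ is the normalizer of $Q_8$ and that $2O/Q_8\cong S_3$. Let $G_9$ be the group $2T\cup i(2O\setminus 2T)\cong\GL(2,3)$, acting on $V=\C^2\oplus\C^3$ with $G_9/Q_8\cong S_3$ permuting the last three coordinates. Let $G_2$ and $G_8$ be its subgroups $Q_8$ and $2T$, and let $G_3\cong QD_{16}$ be a Sylow $2$-subgroup.

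The five groups $G_9$, $G_5\cong D_{24}$, $G_7\cong D_{40}$, $\cl{8b}$ and $\cl{8c}$ are admissible. Up to a change of coordinates, they are the Gorenstein groups of these isomorphism types which act on the smooth quintics $X_{17}$, $X_{20}$, $X_3$, $X_{C_8}$ and $X_{C_4\ti C_2}$ in \cite[Table 5]{Yu15}.
\end{example}

\begin{example}\label{ex:HM}
Relabel the coordinates by $k\in\Z/5$ so that $r=\Diag(\xi_5^k)$. Then $\sigma$ is $k\mapsto k+1$ and $t$ is $k\mapsto -k$. The matrices $r,\sigma$ generate the Heisenberg group $\mathcal H$ of order $125$. By \cite[\S1]{HM73}, its normalizer $\mathcal N$ in $\SL(V)$ is generated by $\mathcal H$, $\Diag(\xi_5^{k^2})$ and $-\frac1{\sqrt5}(\xi_5^{kl})$, and the action on $\mathcal H/\mu_5$ identifies $\mathcal N/\mathcal H$ with $\SL(2,5)$. The element $t$ maps to $-1$. Choose $\tau\in\mathcal N$ of order $3$, and put $G_{59}=\gp{r,\sigma,\tau}$ and $G_{60}=\gp{r,\sigma,\tau,t}$.

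These groups are admissible (cf.\ the $\mathrm{Dic}_3$ families of \cite{CM18}). To see this, note that the normal subgroup $\mathcal H\gp t$ of $\mathcal N$ fixes the Fermat form $F_1$. Therefore $\mathcal H$, $t$ and $\tau$ fix
$$F=F_1+F_1\circ\tau+F_1\circ\tau^2 .$$
The elements of $\mathcal N$ are unitary matrices over $R=\Z[\xi_5,\frac15]$, and complex conjugation induces $c\mapsto c^4$ on $R/2R=\F_{16}$. So for $(g_{kl})\in\mathcal N$ we have
$$\sum_k\Big(\sum_l g_{kl}x_l\Big)^5\equiv\sum_{k,l,m}\overline{g_{kl}}\,g_{km}\,x_l^4x_m=\sum_l x_l^5\pmod 2 .$$
Thus $F\equiv3F_1\equiv F_1\pmod 2$. Since $F_1$ is smooth in characteristic $2$, the form $F$ is smooth.
\end{example}

\begin{example}\label{ex:A5}
The rotation group $A_5$ of the icosahedron permutes its six diagonals $2$-transitively. Label these by $\Z/5\cup\{\infty\}$ so that the ten pairs of opposite faces give the set $\mathcal T$ of triples
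$$\{\infty,k,k+1\},\quad\{k,k+1,k+3\}\qquad(k\in\Z/5).$$
Then $V=\{y\in\C^6\mid\sum y_k=0\}$ is the irreducible representation of dimension $5$. Let $G_{62}$ be the image of $A_5$ in $\PGL(V)$, and let $G_{61}$ be the image of $A_4$. We claim that a general member of the pencil spanned by the invariants
$$\Phi=\sum_k y_k^5,\qquad \Psi=\sum_{\{k,l,m\}\in\mathcal T}y_ky_ly_m(y_k^2+y_l^2+y_m^2)$$
is smooth, so that both groups are admissible. By Bertini's theorem it suffices to show that $\{\Phi=0\}$ is smooth along the base locus, that is, that $\Psi\neq0$ at its singular points.

At a singular point all $y_k^4$ are equal. Up to scaling, the point is then a permutation of $(1,1,1,-1,-1,-1)$ or of $(i,-i,1,1,-1,-1)$. Exactly one of any two complementary triples lies in $\mathcal T$, and $A_5$ is transitive on $\mathcal T$. So in the first case we may assume $y_\infty=y_0=y_1=1$, and then $\Psi=12$. In the second case we may assume $y_\infty=i$ and $y_0=-i$. Then $y_1,\dots,y_4$ are signs with sum zero, and
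$$\Psi=-4(y_1+y_4)+i(y_1-y_4)(y_2-y_3)\in\{\pm8,\pm4i\}.$$
\end{example}

We now prove that there are no other admissible groups. For a linear character $\chi$ of a group acting on $V$, let $V_\chi$ be the corresponding eigenspace. The following lemma is a form of the usual smoothness criteria (cf.\ \cite{KS92}, \cite[Section 3]{OY15}).

\begin{lemma}\label{lem:grad}
Let $H<\GL(V)$ be a finite group fixing a smooth quintic form $F$.

{\rm(1)} For every linear character $\chi$ of $H$ we have $\dim V_\chi\le\dim V_{\chi^{-4}}$, with equality if $H$ is abelian of odd order. The form $F|_{V_\chi}$ is smooth if $\chi^5=1$, and is zero otherwise. This holds in any number of variables.

{\rm(2)} $F$ does not vanish on any $3$-dimensional subspace of $V=\C^5$.

{\rm(3)} Suppose an abelian normal subgroup of $H$ acts on $V$ with distinct characters $\chi_1,\dots,\chi_5$, and define $\nu$ by $\chi_{\nu(k)}=\chi_k^{-4}$. Then, in a suitable basis of eigenvectors, $H$ is monomial and fixes $F_\nu$.
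\end{lemma}

\begin{proof}
(1) For $x\in V_\chi$ and $g\in H$ we have $dF_x\circ g=\chi(g)^{-4}dF_x$. So for $x\ne0$ the nonzero linear form $dF_x$ has nonzero restriction to $V_{\chi^{-4}}$. We get a homogeneous polynomial map $V_\chi\to(V_{\chi^{-4}})^*$ vanishing only at $0$. This gives the inequality, and also smoothness when $\chi^{-4}=\chi$. If $H$ is abelian of odd order, then $\chi\mapsto\chi^{-4}$ permutes the characters, which forces equality. The vanishing statement is clear.

(2) If $F=x_1f_1+x_2f_2$, then $X$ is singular where $x_1=x_2=f_1=f_2=0$.

(3) The group $H$ permutes the five eigenlines, so it fixes the part of $F$ formed by the monomials $x_k^4x_l$, where $l=k$ is allowed. By the proof of (1), this part is $\sum c_kx_k^4x_{\nu(k)}$ with all $c_k\ne0$. The matrix of exponents is invertible, so after rescaling all $c_k$ are $1$.
\end{proof}

In the remaining lemmas of this section $G$ is admissible, and $\Gamma$ fixes the smooth form $F$.

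\begin{lemma}\label{lem:elements}
{\rm(1)} An involution in $\Gamma$ has the eigenvalues of $z$. An element of order $4$ has the eigenvalues of $j$ or of $[1,1,2,0,0]_4^{\pm1}$. In particular its trace is $3$ or $1\pm2i$.

{\rm(2)} The image in $G$ of an abelian subgroup of $\Gamma$ of odd order is conjugate to a subgroup of some $\Delta_\nu$. The group $\Gamma$ has no element of order $25$.

{\rm(3)} For $\ell\neq2,5$ the Sylow $\ell$-subgroups of $\Gamma$ are abelian. None of $7$, $11$, $27$ divides $|G|$.
\end{lemma}

\begin{proof}
(1) The determinant is $1$, and by Lemma \ref{lem:grad}(1) the multiplicity of $-1$ is at most that of $1$. This settles involutions. An element of order $4$ therefore has exactly two eigenvalues in $\{\pm i\}$, and the same two conditions give the claim.

(2) By Lemma \ref{lem:grad}(1), there is a permutation $\nu$ such that the characters of the subgroup satisfy $\chi_{\nu(k)}=\chi_k^{-4}$. So the subgroup fixes $F_\nu$. By Example \ref{ex:loop}, the preimage of $\Delta_\nu$ in $\SL(V)$ has no element of order $25$.

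(3) For $\ell\ge7$ all irreducible constituents of an $\ell$-subgroup have dimension $1$. A non-abelian $3$-subgroup would have a $3$-dimensional constituent, on which some element acts by the scalar $\xi_3$. Then both $\xi_3$ and $\xi_3^{2}$ would have multiplicity at least $3$, which is absurd. The last statement now follows from (2).
\end{proof}

\begin{lemma}\label{lem:central}
If $G$ has a central involution, then $G$ is conjugate to one of the eleven groups of even order in Table \ref{tab:ab}, or to one of $G_1,\dots,G_9$.
\end{lemma}

\begin{proof}
The involution lifts uniquely to an involution of $\Gamma$, which is central and may be taken to be $z$. Let $W$ and $U$ be its eigenspaces, of dimensions $2$ and $3$. The character $\det_W$ of $\Gamma$ is injective on $\mu_5$ and takes no value of order $25$. Hence $\Gamma=\mu_5\ti G$, where we identify $G$ with the group of elements whose determinant on $W$ has order prime to $5$.

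We write the eigenvalues of an element as (those on $W$; those on $U$). Since $F|_U$ is smooth, Lemma \ref{lem:grad}(1) applies to $U$ as well as to $V$. Applied to the group $\gp{g,z}$ it also gives:
\begin{equation}\label{eq:WU}
\text{the multiplicity of $\lambda$ in $g|_W$ is at most that of $\lambda^{-4}$ in $g|_U$.}
\end{equation}

Let $g\in G$ have odd order. Its eigenvalues on $V$ and on $U$, hence those on $W$, are permuted by $\lambda\mapsto\lambda^{-4}$. So on $W$ they either lie in $\mu_5$, or are $\lambda,\lambda^{-4}$ with $\lambda^{15}=1$. The condition on $\det_W$ and \eqref{eq:WU} now give
\begin{equation}\label{eq:odd}
g=(\lambda,\lambda^{-1};\lambda,\lambda^{-1},1),\qquad\lambda^3=1\text{ or }\lambda^5=1 .
\end{equation}

Let $K<\SL(W)$ be the kernel of the action of $G$ on $U$. By \eqref{eq:WU} its exponent divides $4$, so $K$ is $C_2$, $C_4$ or $Q_8$. Every involution of $G/K<\GL(U)$ is a reflection, by Lemma \ref{lem:grad}(1). The commutator subgroup of a non-abelian $2$-subgroup of $\GL(U)$ contains an element with eigenvalues $(-1,-1,1)$, and the product of two distinct commuting reflections is also such an element. Thus $G/K$ has cyclic Sylow $2$-subgroups, and hence a normal $2$-complement, say of order $m$. By \eqref{eq:odd}, the Sylow subgroups of $G$ of odd order embed in $\SL(W)$, so they are cyclic and $m$ divides $15$. There is no element of order $15$, so $m\in\{1,3,5\}$.

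\smallskip
\emph{Case (1): $m=3$ or $5$.} We may assume that $G$ contains $g=aa'$ or $g=pp'$, respectively. The Frattini argument gives $G=K\,N_G(\gp g)$. The element $gz$ has distinct eigenvalues. By Lemma \ref{lem:grad}(3), $N_G(\gp g)$ is monomial and fixes
$$x_1^4x_4+x_2^4x_3+x_3^4x_4+x_4^4x_3+x_5^5\qquad\text{or}\qquad x_1^4x_3+x_2^4x_4+x_3^5+x_4^5+x_5^5,$$
respectively. The monomial matrices of determinant $1$ fixing this form make up $\mu_5\ti\gp{j,g,t}$. So $N_G(\gp g)$ lies in $\gp{j,g,t}\cong D_{8m}$.

If $g$ centralizes $K$, then $G$ is one of $\gp{z,g}$, $\gp{j,g}$, $\gp{z,g,t}$, $\gp{z,g,jt}$, $\gp{j,g,t}$. The third and fourth are conjugate by $[1,7,0,0,0]_8$. We obtain $\cl6$, $\cl{12}$, $\cl{10}$, $\cl{20}$ and $G_4,\dots,G_7$.

Otherwise $K=Q_8$, $m=3$ and $K\gp g$ is conjugate to $G_8$. Then $j\notin G$, because $g$ centralizes no element of order $4$ in $K$. So if $G\ne K\gp g$, then $G$ has order $48$ and contains an involution $j^kt$. This involution inverts $g$, is a reflection on $U$, and has determinant $-1$ on $W$. It normalizes $K$, so it acts on $W$ by an element of $i(2O\setminus2T)$. Hence $G$ is conjugate to $G_9$.

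\smallskip
From now on $m=1$. Then $G/K$ is cyclic of $2$-power order $n$, generated by the class of some $g\in G$.

\smallskip
\emph{Case (2): $n\le2$.} If $n=1$, then $G=K$ is $\cl2$, $\cl{4a}$ or $G_2$. If $n=2$, then $U\cong\det_W\oplus1\oplus1$. So $G$ is determined by its action on $W$, where $\det g=-1$ and $g^2\in K$.

If $K=\gp z$, then $g|_W$ is $(1,-1)$ or $\pm(i,i)$, giving $\cl{4c}$ or $\cl{4b}$. If $K=\gp j$, then $g|_W$ is either antidiagonal, giving $G_1$, or equal to $\Diag(\lambda,-\lambda^{-1})$ with $\lambda^8=1$, giving $\cl{8a}$ or $\cl{8c}$. If $K=Q_8$, then $ig|_W$ lies in $2O$, and its class in $2O/Q_8\cong S_3$ is a transposition or trivial. In the first case $G$ is conjugate to $G_3$. In the second, $G$ contains $[1,1,2,0,0]_4$, which forces $F(x_1,x_2,x_3,0,0)=f(x_1,x_2)\,x_3^3$. As $Q_8$ has no quadratic invariant, this contradicts Lemma \ref{lem:grad}(2).

\smallskip
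\emph{Case (3): $n=4$.} Since $g^2|_U$ is a reflection, after possibly inverting $g$ we have $g=(\alpha,\beta;i,\varepsilon,1)$ with $\varepsilon=\pm1$. By \eqref{eq:WU} and $\det g=1$ we get $\alpha^4=\beta^4=\pm1$.

Suppose $\alpha^4=1$. One of $\alpha,\beta$ is $\pm1$, and after possibly replacing $g$ by $gz$ we may assume $\beta=-1$. Then $g=[1,2,1,0,0]_4$ by Lemma \ref{lem:elements}(1). If $K\ne\gp z$, then $g$ normalizes one of the one or three cyclic subgroups of order $4$ in $K$. That subgroup commutes with $g^2$, so it is $\gp j$. But $\gp{g,j}$ fixes no monomial of degree $5$ in $x_1,x_2,x_3$, contradicting Lemma \ref{lem:grad}(2). So $G=\gp{g,z}$, which is conjugate to $\cl{8c}$.

Suppose $\alpha^4=-1$. By \eqref{eq:WU}, $\varepsilon=-1$ and $\alpha\ne\beta$. As $\alpha\beta=i$, we get $g=[3,7,2,4,0]_8$. The only $g$-invariant monomial of degree $5$ in $x_1,x_2,x_3$ is $x_1x_2x_3^3$, so it occurs in $F$. Thus $K$ fixes $x_1x_2$ and lies in $\gp j$. The element $gj=[5,5,2,4,0]_8$ violates \eqref{eq:WU}. So $G=\gp g=\cl{8b}$.

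\smallskip
\emph{Case (4): $n\ge8$.} To exclude this we may pass to a subgroup and assume $n=8$. By Lemma \ref{lem:grad}(1), $g=(\alpha,\beta;\zeta,-1,1)$ with $\zeta$ of order $8$. The group $\gp{K,g^2}$ falls under Case (3) with $\varepsilon=1$, so we may assume that $\alpha$ has order $8$ and $\beta^4=1$. If $\beta=\pm1$, then one of $g$, $gz$ has the eigenvalue $-1$ twice and $1$ only once. If $\beta=\pm i$, then $\alpha=\pm\zeta$, and one of $g$, $gz$ has the eigenvalue $\zeta$ twice and $-1$ only once. Both contradict Lemma \ref{lem:grad}(1).
\end{proof}

\begin{lemma}\label{lem:four}
$G$ contains no $C_2^3$. If $Q\cong C_2^2$ is a subgroup on which $N_G(Q)$ induces an automorphism of order $3$, then $N_G(Q)\cong A_4$. In particular $G$ contains no $S_4$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:central}, the only admissible groups whose center contains $C_2^2$ are $\cl{4c}$ and $\cl{8c}$. This proves the first statement. Since $\cl{8c}\cong C_4\ti C_2$ has a characteristic involution, it also shows that $C_G(Q)=Q$. So $N_G(Q)$ is $A_4$ or $S_4$.

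Lift this group to $\Gamma$, with $Q=\gp{z,[0,1,1,0,0]_2}$. Then
$$F(x_1,x_2,x_3,0,0)=x_1x_2x_3(c_1x_1^2+c_2x_2^2+c_3x_3^2)\neq0 .$$
An element of order $3$ permutes the first three axes cyclically, so all $c_k$ are nonzero. Suppose $N_G(Q)\cong S_4$, and take $g$ in it with $g^2=z$. Since $g$ lies in a $D_8$, it has the eigenvalues of $j$ by Lemma \ref{lem:central}. So $g$ fixes $x_3$ and interchanges the first two axes with determinant $1$. It therefore changes the sign of $x_1x_2x_3^3$, a contradiction.
\end{proof}

Recall that a \emph{component} of a finite group is a subnormal quasisimple subgroup. Distinct components commute. In a group without components, the Fitting subgroup contains its own centralizer (\cite[\S31]{As00}).

\begin{lemma}\label{lem:A4A5}
Suppose $G$ has no central involution. If $O_2(G)\ne1$ or $G$ has a component, then $G$ is conjugate to one of $G_{26},G_{61}\cong A_4$ or $G_{33},G_{62}\cong A_5$.
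\end{lemma}

\begin{proof}
Suppose $O_2(G)\neq1$. The involutions in its center generate a normal subgroup $Q$ of order $2$ or $4$. As $G$ centralizes none of them, Lemma \ref{lem:four} gives $G\cong A_4$. Then $V$ is the sum of the $3$-dimensional irreducible representation and a $2$-dimensional representation of $A_4/Q$ of determinant $1$. The two possibilities are $G_{26}$ and $G_{61}$.

Suppose $O_2(G)=1$ and let $J$ be a component. By the classification of finite linear groups of degree at most $5$ (\cite{Bl17}, \cite{Br67}), a quasisimple group with a nontrivial representation of degree at most $5$ has simple quotient
$$A_5,\quad A_6,\quad A_7,\quad \PSL(2,7),\quad \PSL(2,11)\quad\text{or}\quad \mathrm{PSp}(4,3).$$
Apply this to the commutator subgroup of the preimage of $J$ in $\Gamma$. By Lemma \ref{lem:elements}(3), $J/Z(J)$ is $A_5$ or $A_6$. Their Schur multipliers have orders $2$ and $6$. As $27\nmid|G|$, the center $Z(J)$ is a $2$-group, and it is trivial because $O_2(G)=1$. Since $A_6$ contains $S_4$, we get $J\cong A_5$.

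By Lemma \ref{lem:four}, $C_G(J)$ lies in $J$, so it is trivial. Hence $J$ is the only component and $G$ embeds in $\Aut(J)=S_5$. Since $S_5$ contains $S_4$, we have $G=J$. This group lifts to $\Gamma$, and the dimensions of the constituents of $V$ are $3+1+1$, $4+1$ or $5$. The invariants of the icosahedral group in three variables are generated in degrees $2,6,10,15$, so the first case contradicts Lemma \ref{lem:grad}(2). The other two are $G_{33}$ and $G_{62}$.
\end{proof}

\begin{lemma}\label{lem:oddfitting}
If $O_2(G)=1$ and $G$ has no component, then $G$ is conjugate to $G_{59}$, to $G_{60}$, or to a subgroup of some $L_\nu$.
\end{lemma}

\begin{proof}
The Fitting subgroup $P$ of $\Gamma$ has odd order and contains its own centralizer.

\smallskip
\emph{Case (1): $P$ is abelian.} Then $\Gamma/P$ acts faithfully on the set of characters of $P$ occurring in $V$, and it preserves their multiplicities. If $\Gamma=P$ we use Lemma \ref{lem:elements}(2). If all multiplicities are $1$ we use Lemma \ref{lem:grad}(3). The remaining multiplicities are $(3,1,1)$, $(2,2,1)$ and $(2,1,1,1)$.

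In the first two cases $\Gamma$ is generated by $P$ and an involution interchanging the two eigenspaces of equal dimension. The involution has trace $1$ on $V$, hence on the third eigenspace. So it equals $t$ in a suitable basis of eigenvectors of $P$. The map $\chi\mapsto\chi^{-4}$ fixes the third character, and either fixes or interchanges the other two. Accordingly $\Gamma$ fixes $F_1$ or $F_{(12)(34)}$, and it is monomial.

In the last case write $V=V_\chi\oplus V'$ with $\dim V_\chi=2$. Here $\chi^5=1$. As in Lemma \ref{lem:grad}(3), $\Gamma$ is monomial on $V'$ and fixes $\sum_{k=3}^5x_k^4x_{\nu(k)}$ for a permutation $\nu$ of $\{3,4,5\}$. Since $\Gamma/P$ embeds in $S_3$, the image of $\Gamma$ in $\GL(V_\chi)$ is $\mu_5\ti H$ with $H\cong1$, $C_2$, $C_3$ or $S_3$. The form $F|_{V_\chi}$ is smooth, so elements of $H$ of orders $2$ and $3$ have eigenvalues $(1,-1)$ and $(\xi_3,\xi_3^2)$. In a suitable basis, $H$ thus lies in the group generated by $\Diag(\xi_3,\xi_3^2)$ and the transposition, and it fixes $x_1^4x_2+x_2^4x_1$. So $G$ lies in $L_{(12)\nu}$.

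\smallskip
\emph{Case (2): $P$ is not abelian.} By Lemma \ref{lem:elements}(3) its Sylow $5$-subgroup is non-abelian, hence irreducible on $V$. By Schur's lemma, $P$ is a $5$-group with center $\mu_5$. If $P$ has nilpotency class $c\geq3$, then the $(c-1)$-st term of its lower central series is abelian, non-scalar and normal in $\Gamma$. By Clifford's theorem it has five distinct characters, and Lemma \ref{lem:grad}(3) applies.

So let $c=2$. The character of $V$ then vanishes on $P\setminus\mu_5$, whence $|P/\mu_5|=25$. Thus $P$ is generated by two elements of order $5$ with commutator $\xi_5$, and we may assume $P=\mathcal H$. Then $\Gamma/P$ is a subgroup of $\mathcal N/\mathcal H=\SL(2,5)$.

Representatives of $P/\mu_5$ form a basis of $\operatorname{End}(V)$, which $\Gamma$ permutes up to scalars by conjugation. Hence $|\Tr g|^2=1$ whenever $g\in\Gamma$ fixes no nontrivial element of $P/\mu_5$. An element of order $4$ in $\Gamma/P$ would lift to such a $g$ of order $4$, contradicting Lemma \ref{lem:elements}(1). A subgroup of $\SL(2,5)$ without elements of order $4$ is cyclic of order dividing $6$ or $10$. Since $\Gamma/P$ has no nontrivial normal $5$-subgroup, its order is $1$, $2$, $3$ or $6$. This order determines it up to conjugacy in $\SL(2,5)$. So $G$ is conjugate to $G_{59}$, to $G_{60}$, or to a subgroup of $\gp{r,\sigma,t}<L_1$.
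\end{proof}

\begin{lemma}\label{lem:subgroups}
Every subgroup $G$ of a group $L_\nu$ is conjugate in $\PGL(V)$ to a group in Table \ref{tab:ab} or Table \ref{tab:nonab}.
\end{lemma}

\begin{proof}
Put $A=G\cap\Delta_\nu$ and let $S$ be the image of $G$ in $Z_\nu$. If $|S|$ is prime to $|\Delta_\nu|$, then $G$ is conjugate to $A\rt S$ by the Schur-Zassenhaus theorem. When a group found below is presented differently in the tables, the two are identified by comparing characters.

\smallskip
\emph{Case $\nu=1$.} We first show that $G$ is conjugate to $A\rt S$ also when $5$ divides $|S|$. In that case $\Gamma$ has a subgroup mapping isomorphically onto $S$. Indeed, any element of $\Gamma$ over a $5$-cycle has order $5$, which settles $S\cong C_5$. For $S\cong D_{10}$, take two involutions whose images generate $S$; their product has order $5$. For $S=A_5$ the module $M$ is irreducible, so either $G=L_1$, or $G\cong A_5$ lifts to $\Gamma$. A point stabilizer $S'$ in $S$ has order prime to $5$, so $H^1(S,\mu_5^5)=H^1(S',\mu_5)=0$ by Shapiro's lemma. Hence a diagonal matrix conjugates our subgroup onto $S$, as required.

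It remains to list the $S$-stable subgroups $A$ of $M$, up to the action of $S_5$. The subgroups of order $5$ form three orbits, of lengths $10,15,6$, represented by $\gp p$, $\gp q$, $\gp r$. The dot product of exponent vectors is a nondegenerate form on $M$. So the subgroups of order $25$ also form three orbits, represented by $p^\perp=E$, $q^\perp=\gp{p,p'}$ and $r^\perp=\gp{q,r}$. This gives eight groups with $S=1$. The other cases are as follows.
\begin{itemize}
\item $S=\gp t$. The eigenspaces are $\gp q$ and $\gp{p,p'}$. The centralizer of $t$ in $S_5$ has three orbits on the lines of the latter, represented by $p'$, $pp'$, $r$. We get $2\cdot5$ groups, namely $\cl2$, $\cl{10}$ and $G_{10},\dots,G_{17}$.
\item $S=\gp b$ or $\gp{b,t}$. Here $M=\gp p\ti E$ with $E$ irreducible. We get $\cl{3a}$, $\cl{15a}$ and $G_{18},\dots,G_{23}$.
\item $S=\gp{s,t}$. Here $M$ is the sum of the non-isomorphic modules $\gp q$, $\gp{pp'}$, $\gp{pp'^{-1}}$, which are permuted transitively by $A_4$. We get $\cl{4c}$, $G_6$, $G_{24}$, $G_{25}$.
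\item $S=\gp\sigma$ or $\gp{\sigma,t}$. The element $\sigma$ acts by a single Jordan block, so $A$ is $1$, $\gp r$, $\gp{q,r}$ or $M$. We get $\cl{5c}$, $\cl{25d}$, $G_{28}$, $G_{29}$ and $G_{12}$, $G_{30}$, $G_{31}$, $G_{32}$.
\item $S=A_4$ or $A_5$. Here $M$ is irreducible. We get $G_{26}$, $G_{27}$, $G_{33}$, $G_{34}$.
\end{itemize}

\emph{Case $\nu=(12)(34)$.} We may assume $G=(A'\ti A'')\rt S$ with $A'\subset\gp{a,a'}$ and $A''\subset\gp q$. If $A'=1$, then $G$ lies in $L_1$, so let $A'\ne1$. The element $t$ inverts $a,a'$ and fixes $q$, while $s$ interchanges $a,a'$ and inverts $q$. Conjugation by $(34)$ interchanges $s$ with $st$ and $\gp{aa'}$ with $\gp{aa'^{-1}}$. With the two choices of $A''$ we obtain:
$$\begin{array}{c|l|l}
S&A'&G\\ \hline
1&\gp a,\ \gp{aa'},\ \gp{a,a'}&\cl{3a},\ \cl{3b},\ \cl9,\ \cl{15b},\ \cl{15c},\ \cl{45}\\
\gp t&\gp a,\ \gp{aa'},\ \gp{a,a'}&G_{20},\ G_{40},\dots,G_{44}\\
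\gp s&\gp{aa'},\ \gp{aa'^{-1}},\ \gp{a,a'}&\cl6,\ G_{40},\ G_{45},\dots,G_{48}\\
\gp{s,t}&\gp{aa'},\ \gp{a,a'}&G_4,\ G_{49},\ G_{50},\ G_{51}
\end{array}$$

\emph{Case $\nu=(12)$.} Here $L_\nu=E\rt\gp{a,b,t}$, with factors of coprime orders, and $t$ inverts $\gp{a,b}\cong C_3^2$. Conjugating in $L_\nu$ and by $(12)$, we may assume that $G$ is $\gp{E',T}$ or $\gp{E',T,t}$, where $E'=G\cap E$ and $T$ is one of $1$, $\gp b$, $\gp a$, $\gp{ab}$, $\gp{a,b}$. For the first two choices $G$ lies in $L_1$, so we consider the last three.

If $E'=1$, then diagonalizing $b$ puts $G$ inside $\gp{a,a',t}<L_{(12)(34)}$. If $|E'|=5$, then $T=\gp a$ and we may assume $E'=\gp q$ or $\gp{p'}$. In the first case $G$ lies in $L_{(12)(34)}$, and in the second it is conjugate to $\cl{15a}$ or $G_{21}$. If $E'=E$, we get $\cl{75}$ and $G_{35},\dots,G_{39}$.

\smallskip
\emph{Cases $\nu=(345)$, $(12)(345)$, $(1234)$, $(12345)$.} Here $L_\nu$ has a normal Sylow subgroup $\gp{u_\ell}$, $\ell\in\{13,17,41\}$, with complement $\gp{p,b}$, $\gp{a,b}$, $\gp{aa',s}$, $\gp{(12345)}$, respectively. These complements lie in groups already treated. So we may assume that $G$ is generated by $u_\ell$ and a subgroup of the complement. We get $\cl{13}$, $\cl{39}$, $\cl{65}$, $\cl{17}$, $\cl{51}$, $\cl{41}$ and $G_{52},\dots,G_{58}$.
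\end{proof}

\section{Hodge numbers and topology of the crepant resolutions}

In this section $X$ is a smooth quintic threefold and $G<\Aut(X)$ is Gorenstein. By Lemmas \ref{lem:central}, \ref{lem:A4A5}, \ref{lem:oddfitting} and \ref{lem:subgroups}, $G$ is conjugate to a group in the tables.

\begin{lemma}\label{lem:hodge}
The pair $h(G)$ is the one given in Table \ref{tab:ab} or Table \ref{tab:nonab}.
\end{lemma}

\begin{proof}
Let $B$ be a diagonal subgroup of $G$. Then $X^B$ is the disjoint union of the sets $X\cap\P(V_\chi)$, where $\chi$ runs over the characters of the preimage of $B$ in $\Gamma$. By Lemma \ref{lem:grad}(1), this set is all of $\P(V_\chi)$ if $\chi^5\ne1$. If $\chi^5=1$, it is empty, five points, or a smooth plane quintic curve, according as $\dim V_\chi=1,2,3$.

Suppose $G$ itself is diagonal. Then it preserves each of these sets. On the line containing a set of five points it acts through a cyclic group of order $1,2,3,4$ or $5$, and the five points form $5,3,3,2$ or $1$ orbits, respectively. So all terms in Lemma \ref{lem:abelian} can be read off from the generators. They are recorded in Table \ref{tab:ab}, and $h^{2,1}=h^{1,1}-e/2$. The only non-diagonal abelian group is $\cl{25d}$. All its subgroups of order $5$ are of class $\cl{5c}$, so it acts freely and the same formulas apply.

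For non-abelian $G$ we use Lemma \ref{lem:reduce} and induction on $|G|$. Table \ref{tab:nonab} gives in each row the subgroups to which the lemma is applied. We spell out the five cases that are not in \cite{Yu15}. The groups $G_{30}$, $G_{59}$, $G_{60}$ are Frobenius groups with kernel $\cl{25d}$ and complements $\cl2$, $\cl{3b}$, $\cl6$. Here $\gp\tau$ is of class $\cl{3b}$ because $|\Tr\tau|=1$. Since $h(\cl{25d})-h(\cl1)=(0,-96)$, we get
\begin{align*}
h(G_{30})&=(3,59)+\tfrac12(0,-96)=(3,11),\\
h(G_{59})&=(5,33)+\tfrac13(0,-96)=(5,1),\\
h(G_{60})&=(11,19)+\tfrac16(0,-96)=(11,3).
\end{align*}
In $G_{62}$ the elements of orders $3$ and $5$ have traces $-1$ and $0$, so its Sylow subgroups are of classes $\cl{4c}$, $\cl{3b}$, $\cl{5c}$. Since $h(\cl{4c})-h(\cl1)=(6,-66)$, we get
\begin{align*}
h(G_{61})&=\tfrac13(6,-66)+(5,33)=(7,11),\\
h(G_{62})&=\tfrac13(6,-66)+\tfrac12\big((5,33)+(1,21)\big)=(5,5).\qedhere
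\end{align*}
\end{proof}

\begin{lemma}\label{lem:pi1}
The group $\pi_1(\widehat{X/G})$ is $C_5^2$ for $\cl{25d}$, is $C_5$ for $\cl{5c}$, $G_{28}$, $G_{29}$, $G_{58}$, and is trivial otherwise.
\end{lemma}

\begin{proof}
We use Theorem \ref{thm:pi1}. By Table \ref{tab:ab}, an element has no fixed point exactly when it generates a group of class $\cl{5c}$. So $\pi_1$ is a $5$-group, and the only generators in the tables that can survive in it are $r$, $\sigma$ and $(12345)$. The elements $r$ and $\sigma$ are inverted by $t$, so they die if $t\in G$. The group $\cl{25c}$ is generated by $q$ and $qr$, which have fixed points. The groups $G_{33}$, $G_{34}$, $G_{59}$, $G_{62}$ have no quotient of order $5$.

This leaves the five groups of the statement. Of these, $\cl{5c}$ and $\cl{25d}$ act freely. In $G_{28}$, $G_{29}$, $G_{58}$ the diagonal subgroup has index $5$ and is generated by elements with fixed points. Every other element has the five fifth roots of unity as eigenvalues, and so has no fixed point.
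\end{proof}

The torsion for $\cl{25c}$ in the next lemma is known from \cite{BK06}; for $\cl{25c}$ and $G_{28}$ see also \cite{AM94}. We use standard facts on Brauer groups and residues, for which we refer to \cite{CTS21}.

\begin{lemma}\label{lem:brauer}
The group $\Br(\widehat{X/G})$ is $C_5$ for $\cl{25c}$ and $G_{28}$, and is trivial otherwise.
\end{lemma}

\begin{proof}
Write $\cB(G)=\Br(\widehat{X/G})$. Let $X^\circ\subset X$ be the open set on which $G$ acts freely. Its complement has codimension at least $2$, so $X^\circ$ has only constant units, $\operatorname{Pic}X^\circ=\Z\,\mathcal O(1)$ and $\Br X^\circ=\Br X=0$. The Hochschild-Serre spectral sequence gives
$$\Br(X^\circ/G)=H^2(G,\C^*)/\gp\gamma,$$
where $\gamma$ is the obstruction to lifting $G$ to $\GL(V)$. The group $\cB(G)$ is the subgroup of unramified classes. For $H<G$, restriction maps $\cB(G)$ to the $N_G(H)$-invariants of $\cB(H)$, and it is injective on the $\ell$-primary part if $\ell\nmid[G:H]$. So we first treat the groups of prime power order. Cyclic groups, $Q_8$ and $QD_{16}$ have $H^2(G,\C^*)=0$. For $\cl{25d}$ the group $H^2(G,\C^*)\cong C_5$ is generated by $\gamma$.

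\smallskip
\emph{The groups $\cl{4c}$, $\cl{8c}$, $\cl9$, $\cl{25a}$, $\cl{25b}$.} These are diagonal $\ell$-groups with $H^2(G,\C^*)\cong C_\ell$. After permuting coordinates, $G$ contains $g=[1,\ell-1,0,0,0]_\ell$ as an element that is not an $\ell$-th power. Let $v$ be the divisorial valuation of $\C(X)$ given by the blow-up of the curve $x_1=x_2=0$ with weights $(1,\ell-1)$. It is $G$-invariant. Its inertia group is cyclic and contains $g$, so it equals $\gp g$.

Choose a basis $\chi_1,\chi_2$ of $\Hom(G,\mu_\ell)$ with $\chi_1(g)\neq1=\chi_2(g)$, and semi-invariants $f_1,f_2\in\C(X)^*$ with these characters. Then $v(f_1)$ is prime to $\ell$. After multiplying $f_2$ by an invariant function, $v(f_2)=0$. The image of $H^2(G,\C^*)$ in $\Br(\C(X)^G)$ is generated by the symbol $(f_1^\ell,f_2^\ell)_\ell$. Its residue at the restriction of $v$ is the class of $(\bar f_2^{\,\ell})^{\pm v(f_1)}$ modulo $\ell$-th powers. This class is nontrivial, because $\bar f_2$ is not $G$-invariant. So $\cB(G)=0$.

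\smallskip
\emph{The groups $G_1\cong D_8$ and $M$.} The nonzero class in $H^2(D_8,\C^*)$ remains nonzero on a subgroup $C_2^2$, so $\cB(G_1)=0$. A nonzero class in $H^2(M,\C^*)$ is an alternating form on $\F_5^3$, and it is nonzero on every plane not containing its radical. The ten $S_5$-conjugates of $E=\cl{25b}$ have trivial intersection, so $\cB(M)=0$.

\smallskip
\emph{The groups $\cl{25c}$ and $G_{28}$.} Here only finitely many points $x$ have a nontrivial stabilizer $G_x$, and each $G_x$ is cyclic. As $H^2(G_x,\C^*)=0$, every class in $H^2(G,\C^*)$ becomes trivial on the punctured henselization of $X/G$ at the image of $x$. So it has no residue along the exceptional divisors, and $\cB(G)=H^2(G,\C^*)/\gp\gamma$. For $\cl{25c}$ this is $C_5$. The group $G_{28}$ is extraspecial of order $125$ and exponent $5$, with Schur multiplier $C_5^2$. It contains $\cl{25d}$, so $\gamma\ne0$, and again $\cB(G)\cong C_5$.

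\smallskip
Now let $G=A\rt\gp\sigma$ with $A=\cl{25c}$ or $M$. The kernel of $H^2(G,\C^*)\to H^2(A,\C^*)$ embeds in $H^1(\gp\sigma,\Hom(A,\C^*))$. This group has order $5$, since $\sigma$ acts by one Jordan block of size less than $5$. So the kernel is $\gp\gamma$, and $\cB(G)\to\cB(A)$ is injective. In particular $\cB(G_{29})=0$. The element $t$ has determinant $-1$ on $\cl{25c}$, so it acts by $-1$ on $\cB(\cl{25c})$, and therefore on $\cB(G_{28})$.

For arbitrary $G$ it follows that $\cB(G)=0$ unless a Sylow $5$-subgroup is of class $\cl{25c}$ or $G_{28}$. Apart from these two groups, this happens only for $G_{16}$ and $G_{31}$. Both contain $t$, so $\cB(G)=0$ for them as well.
\end{proof}

\begin{theorem}\label{thm:main}
{\rm(1)} A pair of integers equals $(h^{1,1}(\widehat{X/G}),h^{2,1}(\widehat{X/G}))$ for some smooth quintic threefold $X$ and some Gorenstein subgroup $G$ of $\Aut(X)$ if and only if it is one of the following $46$ pairs:
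\begin{gather*}
(1,5),\ (1,21),\ (1,101),\ \mathbf{(3,11)},\ (3,19),\ (3,59),\ (5,1),\ \mathbf{(5,5)},\ (5,13),\ (5,25),\\
(5,33),\ (5,49),\ \mathbf{(7,11)},\ (7,27),\ (7,35),\ (7,47),\ (9,29),\ (9,41),\ (11,3),\\
(11,15),\ (11,19),\ (11,27),\ (13,13),\ (13,17),\ (15,3),\ (15,11),\ (17,9),\ (17,13),\\
(17,21),\ (19,3),\ (19,7),\ (19,11),\ (19,21),\ (21,1),\ (21,5),\ (21,17),\ (23,15),\\
(23,19),\ (25,5),\ (27,11),\ (29,5),\ (33,5),\ (41,1),\ (49,5),\ (59,3),\ (101,1).
\end{gather*}

{\rm(2)} These groups $G$ form exactly $96$ conjugacy classes in $\PGL(5,\C)$. They are listed with their Hodge numbers in Tables \ref{tab:ab} and \ref{tab:nonab}.

{\rm(3)} The threefold $\widehat{X/G}$ is simply connected and has torsion-free integral cohomology, except in the following six cases:
$$\begin{array}{c|cccccc}
G&\cl{5c}&\cl{25d}&\cl{25c}&G_{28}&G_{29}&G_{58}\\ \hline
(h^{1,1},h^{2,1})&(1,21)&(1,5)&(21,1)&(5,1)&(21,1)&(21,1)\\
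\pi_1&C_5&C_5^2&1&C_5&C_5&C_5\\
\Br&0&0&C_5&C_5&0&0
\end{array}$$
\end{theorem}

\begin{proof}
Every group in the tables is a subgroup of one of the groups in Examples \ref{ex:loop}--\ref{ex:A5}, so it is admissible. Conversely, every admissible group is conjugate to one in the tables, by Lemmas \ref{lem:central}, \ref{lem:A4A5}, \ref{lem:oddfitting} and \ref{lem:subgroups}. The Hodge numbers are given by Lemma \ref{lem:hodge}, and collecting them proves (1).

Any two rows of the tables differ in the isomorphism type of $G$ or in the Hodge numbers. So the $96$ groups are pairwise non-conjugate, which proves (2).

For a Calabi-Yau threefold $Y$ we have $H^3(Y,\Z)_{\rm tors}\cong\Br Y$. By Poincar\'e duality and universal coefficients, all torsion in $H^*(Y,\Z)$ is determined by this group and by $H_1(Y,\Z)$. So (3) follows from Lemmas \ref{lem:pi1} and \ref{lem:brauer}.
\end{proof}

\begin{remark}\label{rm:compare}
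The $91$ classes other than $G_{30}$ and $G_{59},\dots,G_{62}$ correspond to the rows of \cite[Table 5]{Yu15}, and our Hodge numbers agree with those given there. The fundamental group for $G_{58}=C_{41}\rt C_5$ is listed there as trivial, whereas it is $C_5$.

The groups $G_{61}$ and $G_{62}$ are abstractly isomorphic to $G_{26}$ and $G_{33}$, so a classification of abstract groups does not detect them. The groups $G_{30}$, $G_{59}$, $G_{60}$ contain $\cl{25d}$ and therefore do not lift to $\GL(5,\C)$. In particular, $G_{30}$ and $G_{60}$ are exceptions to the lifting criterion for solvable groups of even order stated in \cite[Theorem 3.5]{Yu15}.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} also describes every Calabi-Yau threefold $Y$ such that the function field of a smooth quintic threefold $X$ is a finite Galois extension of $\C(Y)$. Indeed, birational self-maps of $X$ are isomorphisms in codimension one and preserve $\mathcal O(1)$, so the Galois group $G$ lies in $\Aut(X)$. It fixes the pull-back of the $3$-form of $Y$, so it is Gorenstein. Then $Y$ is birational to $\widehat{X/G}$, and hence has the same Hodge numbers (\cite{Ko89}), fundamental group and Brauer group.
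\end{remark}

\appendix

\section{The tables}

Generators are written in Notation \ref{not} and are taken in $\PGL(5,\C)$.

In the column $X^G$ of Table \ref{tab:ab}, $C$ is a smooth plane quintic curve, $L$ is a line, and an integer counts isolated points. The number $w(G)=n(G)e(X^G)$ is that of Lemma \ref{lem:abelian}. The function $n$ is multiplicative over Sylow subgroups, with
$$n(C_{\ell^k})=\ell^{2k}-\ell^{2k-2},\qquad n(C_\ell^2)=(\ell^2-1)(\ell^2-\ell),\qquad n(C_4\ti C_2)=24.$$
The fifth column lists, with multiplicities, the subgroups $B\neq1$ with $X^B\ne\emptyset$. The subscript of a cyclic subgroup is its contribution $\varphi(|B|)(c_B+o_B/2)$ to $h^{1,1}$. For example, the row $\cl{8b}$ gives $h^{1,1}=1+2+6+8=17$ and $e=(-200-24+96+192)/8=8$.

{\footnotesize
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{4pt}
\begin{longtable}{|>{$}c<{$}|>{$}l<{$}|>{$}c<{$}|>{$}r<{$}|>{$}l<{$}|>{$}r<{$}|>{$}c<{$}|}
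\caption{The abelian groups}\label{tab:ab}\\
\hline
G&\text{generators}&X^G&w(G)&\text{subgroups with fixed points}&e&h(G)\\ \hline
\endfirsthead
\hline
G&\text{generators}&X^G&w(G)&\text{subgroups with fixed points}&e&h(G)\\ \hline
\endhead
\hline
\endfoot
\cl1&1&X&-200&\text{none}&-200&(1,101)\\
\cl2&z&C+L&-24&\cl2_2&-112&(3,59)\\
\cl{4a}&j&C+2&-96&\cl2_2,\ \cl{4a}_4&-80&(7,47)\\
\cl{4b}&[1,1,2,0,0]_4&L+6&96&\cl2_2,\ \cl{4b}_8&-32&(11,27)\\
\cl{4c}&z,[0,1,1,0,0]_2&8&48&3{\cdot}\cl2_2,\ \cl{4c}&-56&(7,35)\\
\cl{8a}&[1,3,4,0,0]_8&8&384&\cl2_2,\ \cl{4a}_4,\ \cl{8a}_{16}&8&(23,19)\\
\cl{8b}&[3,7,2,4,0]_8&4&192&\cl2_2,\ \cl{4b}_6,\ \cl{8b}_8&8&(17,13)\\
\cl{8c}&j,[1,1,2,0,0]_4&8&192&3{\cdot}\cl2_2,\ \cl{4a}_4,\ \cl{4b}_8,\ \cl{4c},\ \cl{8c}&-4&(19,21)\\
\cl6&z,aa'&4&96&\cl2_2,\ \cl{3b}_4,\ \cl6_4&-16&(11,19)\\
\cl{12}&j,aa'&4&384&\cl2_2,\ \cl{4a}_4,\ \cl{3b}_4,\ \cl6_4,\ \cl{12}_8&16&(23,15)\\
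\cl{10}&z,pp'&2&144&\cl2_2,\ \cl{5b}_{12},\ \cl{10}_4&16&(19,11)\\
\cl{20}&j,pp'&2&576&\cl2_2,\ \cl{4a}_4,\ \cl{5b}_8,\ \cl{10}_4,\ \cl{20}_8&32&(27,11)\\ \hline
\cl{3a}&a&C+2&-64&\cl{3a}_4&-88&(5,49)\\
\cl{3b}&aa'&L+L&32&\cl{3b}_4&-56&(5,33)\\
\cl9&a,a'&4&192&2{\cdot}\cl{3a}_4,\ 2{\cdot}\cl{3b}_4,\ \cl9&-8&(17,21)\\
\cl{5a}&p&C&-240&\cl{5a}_4&-88&(5,49)\\
\cl{5b}&q&10&240&\cl{5b}_{20}&8&(21,17)\\
\cl{5c}&r&\emptyset&0&\text{none}&-40&(1,21)\\
\cl{25a}&p,p'&\emptyset&0&2{\cdot}\cl{5a}_4,\ 2{\cdot}\cl{5b}_4&-8&(17,21)\\
\cl{25b}&p',q&5&2400&3{\cdot}\cl{5a}_4,\ 3{\cdot}\cl{5b}_{12},\ \cl{25b}&88&(49,5)\\
\cl{25c}&q,r&\emptyset&0&5{\cdot}\cl{5b}_4&40&(21,1)\\
\cl{25d}&r,\sigma&\emptyset&0&\text{none}&-8&(1,5)\\
\cl{125}&p,p',q&\emptyset&0&10{\cdot}\cl{5a}_4,\ 15{\cdot}\cl{5b}_4,\ 10{\cdot}\cl{25b}&200&(101,1)\\
\cl{15a}&a,p'&2&384&\cl{3a}_4,\ \cl{5a}_4,\ \cl{15a}_8&-8&(17,21)\\
\cl{15b}&a,q&7&1344&\cl{3a}_4,\ \cl{5b}_{16},\ \cl{15b}_{28}&88&(49,5)\\
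\cl{15c}&aa',q&4&768&\cl{3b}_4,\ \cl{5b}_{12},\ \cl{15c}_{16}&56&(33,5)\\
\cl{45}&a,a',q&4&4608&2{\cdot}\cl{3a}_4,\,2{\cdot}\cl{3b}_4,\,\cl{5b}_{12},\,2{\cdot}\cl{15b}_{20},\,2{\cdot}\cl{15c}_{16},\,\cl9,\,\cl{45}&200&(101,1)\\
\cl{75}&a,p',q&2&7680&\cl{3a}_4,\,3{\cdot}\cl{5a}_4,\,3{\cdot}\cl{5b}_8,\,3{\cdot}\cl{15a}_8,\,3{\cdot}\cl{15b}_{12},\,\cl{25b},\,\cl{75}&200&(101,1)\\ \hline
\cl{13}&u_{13}&8&1344&\cl{13}_{48}&88&(49,5)\\
\cl{39}&u_{13},a&5&6720&\cl{3a}_4,\ \cl{13}_{36},\ \cl{39}_{60}&200&(101,1)\\
\cl{65}&u_{13},p&3&12096&\cl{5a}_4,\ \cl{13}_{24},\ \cl{65}_{72}&200&(101,1)\\
\cl{17}&u_{17}&4&1152&\cl{17}_{32}&56&(33,5)\\
\cl{51}&u_{17},aa'&4&9216&\cl{3b}_4,\ \cl{17}_{32},\ \cl{51}_{64}&200&(101,1)\\
\cl{41}&u_{41}&5&8400&\cl{41}_{100}&200&(101,1)\\
\end{longtable}}

The fourth column of Table \ref{tab:nonab} gives the conjugacy classes of subgroups $K,N,B$ as in Lemma \ref{lem:reduce}(1) or (2), and $d=[G:K]$. Thus $h(G)=h(B)+(h(K)-h(N))/d$. For $G_3$, half of the subgroups $B$ are of class $\cl{4a}$ and half are of class $\cl{4c}$. In the three rows without a value of $d$, the column gives $N;P_2,P_3,P_5$ as in Lemma \ref{lem:reduce}(3). A star marks the classes that do not occur in \cite{Yu15}.

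{\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{longtable}{|>{$}l<{$}|>{$}l<{$}|>{$}l<{$}|>{$}l<{$}|>{$}c<{$}|>{$}c<{$}|}
\caption{The non-abelian groups}\label{tab:nonab}\\
\hline
G&\text{structure}&\text{generators}&K,\ N,\ B&d&h(G)\\ \hline
\endfirsthead
\hline
G&\text{structure}&\text{generators}&K,\ N,\ B&d&h(G)\\ \hline
\endhead
\hline
\endfoot
G_1&D_8&j,t&\cl{4a},\ \cl2,\ \cl{4c}&2&(9,29)\\
G_2&Q_8&\text{Example \ref{ex:GL23}}&\cl{4a},\ \cl2,\ \cl{4a}&2&(9,41)\\
G_3&QD_{16}&\text{Example \ref{ex:GL23}}&\cl{8a},\ \cl2,\ \cl{4a}\text{ and }\cl{4c}&2&(17,21)\\
G_4&D_{12}&z,aa',t&\cl6,\ \cl2,\ \cl{4c}&2&(11,15)\\
G_5&D_{24}&j,aa',t&\cl{12},\ \cl2,\ \cl{4c}&2&(17,13)\\
G_6&D_{20}&z,pp',t&\cl{10},\ \cl2,\ \cl{4c}&2&(15,11)\\
G_7&D_{40}&j,pp',t&\cl{20},\ \cl2,\ \cl{4c}&2&(19,11)\\
G_8&\SL(2,3)&\text{Example \ref{ex:GL23}}&G_2,\ \cl2,\ \cl6&3&(13,13)\\
G_9&\GL(2,3)&\text{Example \ref{ex:GL23}}&G_8,\ G_2,\ G_3&2&(19,7)\\ \hline
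G_{10}&D_{10}&p',t&\cl{5a},\ \cl1,\ \cl2&2&(5,33)\\
G_{11}&D_{10}&pp',t&\cl{5b},\ \cl1,\ \cl2&2&(13,17)\\
G_{12}&D_{10}&r,t&\cl{5c},\ \cl1,\ \cl2&2&(3,19)\\
G_{13}&C_5^2\rt C_2&p,p',t&\cl{25a},\ \cl1,\ \cl2&2&(11,19)\\
G_{14}&C_5\ti D_{10}&q,pp',t&\cl{25a},\ \cl{5b},\ \cl{10}&2&(17,13)\\
G_{15}&C_5\ti D_{10}&q,p',t&\cl{25b},\ \cl{5b},\ \cl{10}&2&(33,5)\\
G_{16}&C_5\ti D_{10}&q,r,t&\cl{25c},\ \cl{5b},\ \cl{10}&2&(19,3)\\
G_{17}&C_5^3\rt C_2&M,t&\cl{125},\ \cl{5b},\ \cl{10}&2&(59,3)\\
G_{18}&C_5^2\rt C_3&E,b&\cl{25b},\ \cl1,\ \cl{3a}&3&(21,17)\\
G_{19}&C_5^3\rt C_3&M,b&\cl{125},\ \cl{5a},\ \cl{15a}&3&(49,5)\\
G_{20}&S_3&b,t&\cl{3a},\ \cl1,\ \cl2&2&(5,33)\\
G_{21}&D_{30}&p,b,t&\cl{15a},\ \cl1,\ \cl2&2&(11,19)\\
G_{22}&C_5^2\rt S_3&E,b,t&G_{18},\ \cl{25b},\ G_{15}&2&(19,11)\\
G_{23}&C_5^3\rt S_3&M,b,t&G_{19},\ \cl{125},\ G_{17}&2&(33,5)\\
G_{24}&D_{10}\ti D_{10}&q,pp',s,t&G_{14},\ G_{11},\ G_6&2&(17,9)\\
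G_{25}&C_5^3\rt C_2^2&M,s,t&G_{17},\ G_{13},\ G_{24}&2&(41,1)\\
G_{26}&A_4&t,(123)&\cl{4c},\ \cl1,\ \cl{3a}&3&(7,27)\\
G_{27}&C_5^3\rt A_4&M,t,(123)&G_{25},\ \cl{125},\ G_{19}&3&(29,5)\\
G_{28}&C_5^2\rt C_5&q,r,\sigma&\cl{25c},\ \cl{5c},\ \cl{25d}&5&(5,1)\\
G_{29}&C_5^3\rt C_5&M,\sigma&\cl{125},\ \cl{5c},\ \cl{25d}&5&(21,1)\\
G_{30}\ \star&C_5^2\rt C_2&r,\sigma,t&\cl{25d},\ \cl1,\ \cl2&2&\mathbf{(3,11)}\\
G_{31}&C_5^2\rt D_{10}&q,r,\sigma,t&G_{28},\ \cl{25c},\ G_{16}&2&(11,3)\\
G_{32}&C_5^3\rt D_{10}&M,\sigma,t&G_{29},\ \cl{125},\ G_{17}&2&(19,3)\\
G_{33}&A_5&\sigma,b&\cl1;\ \cl{4c},\ \cl{3a},\ \cl{5c}&-&(5,13)\\
G_{34}&C_5^3\rt A_5&M,\sigma,b&\cl{125};\ G_{25},\ G_{19},\ G_{29}&-&(15,3)\\ \hline
G_{35}&C_5\ti D_{30}&E,a,t&\cl{75},\ \cl{5b},\ \cl{10}&2&(59,3)\\
G_{36}&C_5^2\rt C_3&E,ab&\cl{25b},\ \cl1,\ \cl{3b}&3&(21,1)\\
G_{37}&C_3\ti(C_5^2\rt C_3)&E,a,b&\cl{75},\ \cl{3a},\ \cl9&3&(49,5)\\
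G_{38}&C_5^2\rt S_3&E,ab,t&G_{36},\ \cl{25b},\ G_{15}&2&(19,3)\\
G_{39}&(C_3\ti C_5^2)\rt S_3&E,a,b,t&G_{37},\ \cl{75},\ G_{35}&2&(33,5)\\ \hline
G_{40}&S_3&aa',t&\cl{3b},\ \cl1,\ \cl2&2&(5,25)\\
G_{41}&C_3^2\rt C_2&a,a',t&\cl9,\ \cl1,\ \cl2&2&(11,19)\\
G_{42}&C_5\ti S_3&q,a,t&\cl{15b},\ \cl{5b},\ \cl{10}&2&(33,5)\\
G_{43}&C_5\ti S_3&q,aa',t&\cl{15c},\ \cl{5b},\ \cl{10}&2&(25,5)\\
G_{44}&C_5\ti(C_3^2\rt C_2)&q,a,a',t&\cl{45},\ \cl{5b},\ \cl{10}&2&(59,3)\\
G_{45}&C_3\ti S_3&a,a',s&\cl9,\ \cl{3b},\ \cl6&2&(17,13)\\
G_{46}&C_3\ti D_{10}&q,aa',s&\cl{15c},\ \cl{3b},\ \cl6&2&(25,5)\\
G_{47}&D_{30}&q,aa'^{-1},s&\cl{15c},\ \cl1,\ \cl2&2&(19,11)\\
G_{48}&C_3\ti D_{30}&q,a,a',s&\cl{45},\ \cl{3b},\ \cl6&2&(59,3)\\
G_{49}&S_3\ti S_3&a,a',s,t&G_{45},\ G_{40},\ G_4&2&(17,9)\\
G_{50}&S_3\ti D_{10}&q,aa',s,t&G_{43},\ G_{40},\ G_4&2&(21,5)\\
G_{51}&(C_5\ti C_3^2)\rt C_2^2&q,a,a',s,t&G_{44},\ G_{41},\ G_{49}&2&(41,1)\\ \hline
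G_{52}&C_{13}\rt C_3&u_{13},b&\cl{13},\ \cl1,\ \cl{3a}&3&(21,17)\\
G_{53}&C_{13}\rt C_3&u_{13},ab&\cl{13},\ \cl1,\ \cl{3b}&3&(21,1)\\
G_{54}&C_3\ti(C_{13}\rt C_3)&u_{13},a,b&\cl{39},\ \cl{3a},\ \cl9&3&(49,5)\\
G_{55}&C_5\ti(C_{13}\rt C_3)&u_{13},p,b&\cl{65},\ \cl{5a},\ \cl{15a}&3&(49,5)\\
G_{56}&D_{34}&u_{17},s&\cl{17},\ \cl1,\ \cl2&2&(19,11)\\
G_{57}&C_3\ti D_{34}&u_{17},aa',s&\cl{51},\ \cl{3b},\ \cl6&2&(59,3)\\
G_{58}&C_{41}\rt C_5&u_{41},(12345)&\cl{41},\ \cl1,\ \cl{5c}&5&(21,1)\\ \hline
G_{59}\ \star&C_5^2\rt C_3&r,\sigma,\tau\ \text{(Example \ref{ex:HM})}&\cl{25d},\ \cl1,\ \cl{3b}&3&(5,1)\\
G_{60}\ \star&C_5^2\rt C_6&r,\sigma,\tau,t&\cl{25d},\ \cl1,\ \cl6&6&(11,3)\\
G_{61}\ \star&A_4&\text{Example \ref{ex:A5}}&\cl{4c},\ \cl1,\ \cl{3b}&3&\mathbf{(7,11)}\\
G_{62}\ \star&A_5&\text{Example \ref{ex:A5}}&\cl1;\ \cl{4c},\ \cl{3b},\ \cl{5c}&-&\mathbf{(5,5)}\\
\end{longtable}}

\end{document}
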